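\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\popo}{\mathbb{P}^1 \times \mathbb{P}^1}
\newcommand{\pnk}{\mathbb{P}^{n_1} \times \cdots \times \mathbb{P}^{n_k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ur}{\underline{r}}
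\newcommand{\urho}{\underline{\rho}}
\newcommand{\oM}{\overline{M}}

\begin{document}

\title{Multigraded regularity of fat points: an affine approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Sidman and Van Tuyl on the multigraded
regularity of fat points in $\pnk$, by viewing the graded pieces of the
coordinate ring as products of subspaces of one finite dimensional algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Z$ be a scheme of fat points in $\pnk$, with coordinate ring $R/I_Z$.
Castelnuovo-Mumford regularity has two analogues for this ring. One is a vector
$\ur(R/I_Z)$ that records the degrees of the syzygies (cf. \cite{ACD,R,SVT}).
The other is a region $\reg_B(Z) \subseteq \Z^k$ defined through local
cohomology (cf. \cite{MS}).

The main theorem of Sidman and Van Tuyl \cite{SVT}, which they divide among their
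Theorem 4.2, Proposition 4.4 and Theorem 4.7, relates both invariants to the
projections $Z_i \subseteq \pr^{n_i}$ of $Z$. It says that
\[
\ur(R/I_Z) = (\reg(Z_1),\ldots,\reg(Z_k))
\quad\mbox{and}\quad
\ur(R/I_Z) + \N^k \subseteq \reg_B(Z),
\]
and that the inclusion is an equality when $R/I_Z$ is Cohen-Macaulay. Their
Theorem 5.1 adds a bound, in terms of the multiplicities, for fat points in
$\popo$ with support in generic position. We reprove all four statements. The
results of \cite{SVT} on arbitrary modules are neither used nor reproved here.

In \cite{SVT} the formula for $\ur(R/I_Z)$ rests on a multigraded extension of
R\"omer's theorem \cite{R} on almost regular sequences. The inclusion is proved by
induction on the support, and the equality by summing the Hilbert function of an
Artinian reduction. The bound in $\popo$ combines a regularity theorem of Derksen
and Sidman \cite{DS}, the eventual Hilbert function found by Guardo and Van Tuyl
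\cite{GuVT}, and a computation with Hilbert polynomials. H\`a \cite{Ha} showed that
the inclusion can fail for other modules. The closest later work is that of
Maican \cite[\S 4]{Ma}. He shows, for any zero-dimensional scheme, that the
Hilbert function stabilizes in the $i$th direction at $\reg(Z_i)$, and he recovers
the inclusion. His argument uses the cohomology of ideal sheaves, the K\"unneth
formula and Serre vanishing.

Our approach is to dehomogenize. The graded pieces of $R/I_Z$ then become products
$V_1^{d_1}\cdots V_k^{d_k}$ of subspaces of the algebra of functions on $Z$, and
the main theorem follows from the fact that the powers of each $V_i$ stop growing.
We need no almost regular sequences, no induction on the support and no sheaf
cohomology. The only outside input is the textbook material listed in \S 1.1.

Several ingredients are borrowed. Describing the Hilbert function of reduced points
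in $\pr^n$ by the powers of a subspace is familiar in coding theory (see
\cite{Ra}), and affine charts are used to study multiprojective fat points in
\cite{CGG}. Cutting by a nonzerodivisor of degree $e_i$ is also the first step in
the proof of Theorem 4.2 of \cite{SVT}. The Koszul cycle in \S 2 adapts the
classical cycle attached to a socle element of an Artinian ring. The products of
linear functions in \S 3 are a pared-down affine form of a method of Catalisano,
Trung and Valla \cite{CTV}, which H\`a and Van Tuyl \cite[\S 3]{HVT} carried over
to $\pnk$ in order to bound the $\N^1$-graded regularity index.

The paper is arranged as follows. In \S 1 we give the definitions and pass to the
affine chart. In \S 2 we prove the main theorem (Theorem \ref{main}) for every
zero-dimensional scheme, in any characteristic. In \S 3 we consider fat points
$m_1P_1+\cdots+m_sP_s \subseteq \pnk$ no two of which share a coordinate, and we
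find their Hilbert function in all total degrees at least $\sum m_\ell-1$
(Theorem \ref{additive}). The bound of \cite{SVT} in $\popo$ is a special case
(Corollary \ref{p1p1}).

\section{Setup}

\subsection{Two notions of regularity}
We work over an algebraically closed field $\kk$, and all $n_i \geq 1$. Let
$R = \kk[x_{i,j} \mid 1 \leq i \leq k,\ 0 \leq j \leq n_i]$, where $x_{i,j}$ has
degree $e_i \in \Z^k$. The irrelevant ideal $B$ is generated by the products
$x_{1,j_1}\cdots x_{k,j_k}$. Vectors in $\Z^k$ are compared coordinatewise, and
$|\ud| = d_1+\cdots+d_k$. Let $M \neq 0$ be a finitely generated $\N^k$-graded
$R$-module.

\begin{definition}[Definition 2.1 in \cite{SVT}]
The \emph{resolution regularity vector} $\ur(M)$ has $i$th coordinate
\[ r_i(M) = \max\{a_i - p \mid \tor_p^R(M,\kk)_{\ua} \neq 0\}. \]
For $k=1$ this is the Castelnuovo-Mumford regularity of $M$.
\end{definition}

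\begin{definition}[Definition 4.1 in \cite{MS}]\label{defB}
For $t \in \Z$, let $\N^k[t]$ be the union of the sets $\sgn(t)\ua + \N^k$ over
all $\ua \in \N^k$ with $|\ua| = |t|$. The \emph{multigraded regularity}
$\reg_B(M)$ consists of those $\ud \in \Z^k$ such that, for every $p \geq 0$, the
module $H^p_B(M)$ vanishes in all degrees in $\ud + \N^k[1-p]$.
\end{definition}

We use three standard facts. All the identifications in them respect the grading.
\begin{enumerate}
\item[(F1)] If $W$ is the span of the variables of $R$, then $\tor^R(M,\kk)$ is
the homology of the Koszul complex $M \otimes_{\kk} \bigwedge W$. If a variable
$x$ is a nonzerodivisor on $M$, then
$\tor^R(M,\kk) \cong \tor^{R/\langle x\rangle}(M/xM,\kk)$.
(See \S 1.1 and \S 1.6 of \cite{BH}.)
\item[(F2)] The local cohomology of $M = R/I$ with respect to an ideal
$\mathfrak{a}$ depends only on the radical of $\mathfrak{a}M$. For
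$\mathfrak{a} = \langle x\rangle$ it is the cohomology of the complex
$0 \to M \to M_x \to 0$. (See Appendix 1 of \cite{E}.)
\item[(F3)] In a Cohen-Macaulay graded quotient of $R$, a homogeneous system of
parameters, taken in any order, is a regular sequence. (See \S 2.1 of \cite{BH}.)
\end{enumerate}

\subsection{Points in an affine chart}
Let $Z \subseteq \pnk$ be a nonempty zero-dimensional scheme with $B$-saturated
ideal $I_Z$. From now on $M = R/I_Z$, and we write $\reg_B(Z) = \reg_B(M)$ and
$\HH_Z(\ud) = \dim_{\kk} M_{\ud}$. The projection $Z_i = \pi_i(Z) \subseteq
\pr^{n_i}$ is defined by the ideal $I_Z \cap \kk[x_{i,0},\ldots,x_{i,n_i}]$. As in
\cite{SVT}, $\reg(Z_i)$ means the regularity of its coordinate ring.

Since $\kk$ is infinite, we may choose coordinates so that no $x_{i,0}$ vanishes
at a point of $Z$. Then $Z$ lies in the affine space whose coordinate ring $S$ is
generated by the variables $y_{i,j} = x_{i,j}/x_{i,0}$ with $j \geq 1$. Thus
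$Z = \Spec A$ for a finite dimensional algebra $A = S/J$. A multihomogeneous form
belongs to $I_Z$ exactly when its dehomogenization belongs to $J$.

For fat points $Z = m_1P_1+\cdots+m_sP_s$ we have
$J = \bigcap \mathfrak{m}_\ell^{m_\ell}$, where $\mathfrak{m}_\ell \subseteq S$ is
the maximal ideal of $P_\ell$. This gives $I_Z = \bigcap I_{P_\ell}^{m_\ell}$ and
$I_{Z_i} = \bigcap I_{\pi_i(P_\ell)}^{m_\ell}$, in agreement with \cite{SVT}.
Indeed, once $P_\ell$ is moved to the origin, membership in any of the three
$m_\ell$th powers says that every term has degree at least $m_\ell$ in the
variables with $j \geq 1$.

The product of subspaces of $A$ is the span of the products of their elements, and
the zeroth power of a subspace is $\kk$. Put
\[
V_i = \operatorname{span}_{\kk}\{1,y_{i,1},\ldots,y_{i,n_i}\} \subseteq A
\quad\mbox{and}\quad
V^{\ud} = V_1^{d_1}\cdots V_k^{d_k},
\]
with $V^{\ud} = 0$ if $\ud \notin \N^k$. In other words, $V^{\ud}$ is the image in
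$A$ of the space $S_{\leq \ud}$ of polynomials of degree at most $d_i$ in the
$i$th set of variables, for every $i$. These subspaces increase with $\ud$, and
their union is $A$. Dehomogenization is a bijection $R_{\ud} \to S_{\leq\ud}$, so
it identifies
\begin{equation}\label{dict}
M_{\ud} = V^{\ud},
\quad\mbox{with $x_{i,0}$ acting as the inclusion }
V^{\ud} \subseteq V^{\ud+e_i}.
\end{equation}
In particular, each $x_{i,0}$ is a nonzerodivisor on $M$.

Let $\rho_i$ be the least $t \geq 0$ such that $V_i^t = V_i^{t+1}$. It exists
because $\dim_{\kk} A$ is finite. Set $\urho = (\rho_1,\ldots,\rho_k)$.

\begin{lemma}\label{stab}
We have $V^{\urho} = A$. The module $M/x_{i,0}M$ is nonzero in degree $\rho_ie_i$,
and it is zero in every degree $\ud$ with $d_i > \rho_i$.
\end{lemma}

\begin{proof}
Multiplying $V_i^{\rho_i} = V_i^{\rho_i+1}$ repeatedly by $V_i$ gives
$V_i^t = V_i^{\rho_i}$ for all $t \geq \rho_i$. So $V^{\urho}$ contains every
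$V^{\ud}$, and therefore equals $A$. By (\ref{dict}), the degree $\ud$ part of
$M/x_{i,0}M$ is $V^{\ud}/V^{\ud-e_i}$. This is zero if $d_i > \rho_i$, and it is
nonzero for $\ud = \rho_ie_i$ by the minimality of $\rho_i$.
\end{proof}

The lemma contains the stabilization of the Hilbert function proved in
\cite[\S 4]{Ma}. It also gives a quick proof of the following case of
Proposition 6.7 in \cite{MS}.

\begin{proposition}\label{criterion}
We have $\ud \in \reg_B(Z)$ if and only if $V^{\ud} = A$.
\end{proposition}

\begin{proof}
Let $x = x_{1,0}\cdots x_{k,0} \in B$. By Lemma \ref{stab}, a power of each
$x_{i,j}$ lies in $x_{i,0}M$, so $BM$ and $xM$ have the same radical. Since $x$ is
a nonzerodivisor, (F2) gives $H^1_B(M) = M_x/M$ and $H^p_B(M) = 0$ for $p \neq 1$.
By (\ref{dict}), $(M_x)_{\ua} = \bigcup_t V^{\ua+(t,\ldots,t)} = A$, so
$H^1_B(M)_{\ua} = A/V^{\ua}$ for all $\ua \in \Z^k$. Definition \ref{defB} thus
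asks that $V^{\ua} = A$ for all $\ua \geq \ud$, which is equivalent to
$V^{\ud} = A$.
\end{proof}

\section{Regularity and projections of points}

We now show that $\urho$ is both the resolution regularity vector and the vector
of regularities of the projections. For fat points, the three parts below are
Theorem 4.2, Proposition 4.4 and Theorem 4.7 of \cite{SVT}.

\begin{theorem}\label{main}
Let $Z \subseteq \pnk$ be a nonempty zero-dimensional scheme. Then
\begin{enumerate}
\item[$(i)$] $\ur(R/I_Z) = \urho = (\reg(Z_1),\ldots,\reg(Z_k))$;
\item[$(ii)$] $\urho + \N^k \subseteq \reg_B(Z)$;
\item[$(iii)$] if $R/I_Z$ is Cohen-Macaulay, then $\urho + \N^k = \reg_B(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $i$ and put $\oM = M/x_{i,0}M$. By Lemma \ref{stab}, $\oM_{\ud} = 0$ whenever
$d_i > \rho_i$, and we may choose a nonzero $f \in \oM$ of degree $\rho_ie_i$.

$(i)$ Let $W$ be the span of the variables other than $x_{i,0}$. By (F1),
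$\tor^R(M,\kk)$ is the homology of the Koszul complex with terms
$K_p = \oM \otimes_{\kk} \bigwedge^p W$. Every degree that occurs in $K_p$ has
$i$th coordinate at most $\rho_i + p$. Hence $r_i(M) \leq \rho_i$.

For the opposite inequality, consider the nonzero element
\[ f \otimes (x_{i,1}\wedge\cdots\wedge x_{i,n_i}) \in K_{n_i}, \]
which has degree $(\rho_i+n_i)e_i$. It is a cycle, because each $x_{i,j}f$ lies in
$\oM_{(\rho_i+1)e_i} = 0$. It is not a boundary, because $K_{n_i+1}$ is zero in
this degree: among any $n_i+1$ distinct variables in $W$, one has degree $e_h$
with $h \neq i$. Thus $\tor^R_{n_i}(M,\kk)_{(\rho_i+n_i)e_i} \neq 0$, and
$r_i(M) = \rho_i$.

The affine algebra of $Z_i$ is the subalgebra of $A$ generated by $V_i$, so the
subspace attached to $Z_i \subseteq \pr^{n_i}$ is again $V_i$. The case $k=1$ of
what we have just proved therefore gives $\reg(Z_i) = \rho_i$.

$(ii)$ If $\ud \geq \urho$, then $V^{\ud} \supseteq V^{\urho} = A$. Apply
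Proposition \ref{criterion}.

$(iii)$ The ring $M$ has Krull dimension $k$, since its minimal primes are the
ideals of the points of $Z$. Its quotient by $x_{1,0},\ldots,x_{k,0}$ has finite
length by Lemma \ref{stab}, so these elements form a system of parameters. By
(F3), each $x_{h,0}$ with $h \neq i$ is a nonzerodivisor on $\oM$.

Let $\ud \in \reg_B(Z)$, so that $V^{\ud} = A$ and, in particular, $\ud \in \N^k$.
Let $\ua$ be $\ud$ with its $i$th coordinate replaced by $\rho_i$. Then
\[ 0 \neq f\prod_{h\neq i} x_{h,0}^{d_h} \in \oM_{\ua} = V^{\ua}/V^{\ua-e_i}. \]
So $V^{\ua-e_i} \neq A$, and hence $\ud \not\leq \ua-e_i$. This means that
$d_i \geq \rho_i$. Since $i$ was arbitrary, $\ud \geq \urho$.
\end{proof}

\begin{example}
Let $Z$ consist of two reduced points of $\popo$ that differ in both coordinates.
Then $V_1 = V_2 = A = \kk^2$. So $\urho = (1,1)$, while
$\reg_B(Z) = \N^2\setminus\{(0,0)\}$. The hypothesis in $(iii)$ therefore cannot
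be dropped.
\end{example}

\section{A bound for fat points with distinct coordinates}

In this section $Z = m_1P_1+\cdots+m_sP_s$, where $m_1 \geq \cdots \geq m_s \geq 1$
and $m = m_1+\cdots+m_s$. If no two of the points share a coordinate, then any two
of them can be separated by a linear function from whichever factor we like. This
lets us write down a basis of $V^{\ud}$ as soon as $|\ud| \geq m-1$.

\begin{theorem}\label{additive}
Let $Z \subseteq \pnk$ be as above, and assume that every $\pi_i$ is injective on
$\{P_1,\ldots,P_s\}$. If $\ud \in \N^k$ and $|\ud| \geq m-1$, then
\[ \HH_Z(\ud) = \HH_{m_1P_1}(\ud)+\cdots+\HH_{m_sP_s}(\ud). \]
Such a $\ud$ belongs to $\reg_B(Z)$ if and only if $d_i \geq m_1-1$ for all $i$.
\end{theorem}

\begin{proof}
By the Chinese Remainder Theorem, $A = A_1\oplus\cdots\oplus A_s$ with
$A_\ell = S/\mathfrak{m}_\ell^{m_\ell}$. Let $U_\ell$ be the image of
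$S_{\leq\ud}$ in $A_\ell$. Then $\dim_{\kk} U_\ell = \HH_{m_\ell P_\ell}(\ud)$ and
$V^{\ud} \subseteq U_1\oplus\cdots\oplus U_s$. We show that $V^{\ud}$ contains
each summand.

Fix $\ell$ and translate $P_\ell$ to the origin, which does not change
$S_{\leq\ud}$. A basis of $U_\ell$ is given by the monomials $u$ whose multidegree
$\ua$ satisfies $\ua \leq \ud$ and $|\ua| \leq m_\ell-1$. Take such a $u$. List the
points $P_h$ with $h \neq \ell$, repeating $P_h$ exactly $m_h$ times. The list has
$m-m_\ell \leq |\ud|-|\ua|$ entries, so we can label its entries by
$1,\ldots,k$, using the label $i$ at most $d_i-a_i$ times. For an entry $P_h$ with
label $i$, choose a polynomial of degree one in $y_{i,1},\ldots,y_{i,n_i}$ that is
$0$ at $P_h$ and $1$ at the origin. This is possible because
$\pi_i(P_h) \neq \pi_i(P_\ell)$. Let $g_u$ be the product of these polynomials.

By construction, $ug_u$ lies in $S_{\leq\ud}$, it is zero in $A_h$ for every
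$h \neq \ell$, and
\[ ug_u = u + (\mbox{terms of higher total degree}). \]
The classes of the $ug_u$ therefore lie in $V^{\ud}\cap U_\ell$, and they are
unitriangular with respect to the monomial basis of $U_\ell$. So they span
$U_\ell$, and $V^{\ud} = U_1\oplus\cdots\oplus U_s$.

Taking dimensions gives the formula. By Proposition \ref{criterion},
$\ud \in \reg_B(Z)$ if and only if $U_\ell = A_\ell$ for all $\ell$. This says that
every monomial of total degree at most $m_1-1$ has multidegree at most $\ud$, that
is, $d_i \geq m_1-1$ for all $i$.
\end{proof}

A set $X$ of $s$ reduced points in $\popo$ is in \emph{generic position} when
$\HH_X(i,j) = \min\{(i+1)(j+1),s\}$ for every $(i,j) \in \N^2$.

\begin{corollary}[Theorem 5.1 in \cite{SVT}]\label{p1p1}
Suppose that the support $X$ of $Z \subseteq \popo$ is in generic position. Then
$(i,j) \in \reg_B(Z)$ whenever $i,j \geq m_1-1$ and $i+j \geq \max\{m-1,2m_1-2\}$.
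\end{corollary}

\begin{proof}
Since $\HH_X(s-1,0) = s$, every function on $X$ is a polynomial in the first
coordinate. So $\pi_1$ is injective on $X$, and the same holds for $\pi_2$. Now
apply Theorem \ref{additive}.
\end{proof}

\begin{remark}
In $\popo$ the formula of Theorem \ref{additive} reads
\[
\HH_Z(i,j) = \sum_{\ell=1}^s
\#\{(a,b) \in \N^2 \mid a \leq i,\ b \leq j,\ a+b < m_\ell\}
\quad\mbox{for } i+j \geq m-1.
\]
This includes the additional values of the Hilbert function described in
Remark 5.4 of \cite{SVT}.
\end{remark}

\begin{remark}
Under the hypothesis of Theorem \ref{additive}, the bound $m-1$ cannot be lowered.
Take the points $P_\ell = (p_\ell,\ldots,p_\ell)$ on the diagonal of $(\pr^1)^k$.
Setting every $y_{i,1}$ equal to $y$ maps $A$ onto the $m$-dimensional algebra
$\kk[y]/\langle \prod (y-p_\ell)^{m_\ell}\rangle$, and the image of $V^{\ud}$ has
dimension at most $|\ud|+1$. So $V^{\ud} = A$ forces $|\ud| \geq m-1$, and for
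these points Theorem \ref{additive} determines all of $\reg_B(Z)$.
\end{remark}

\end{document}
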